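\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\chil}{\chi_{\ell}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\wcol}{wcol}

\title{Graphs with No $K_{3,t}$ Minor and Small Codegree\\ are Square $(\Delta+2)$-Choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonamy, Cranston, and Postle showed that $\Delta+2$ colors suffice to list color the square of a planar graph with girth at least five and large maximum degree $\Delta$. We relax both planarity and the girth condition. If $G$ has no $K_{s+1,t}$ minor and any two vertices have at most $\varepsilon\Delta$ common neighbors, where $\varepsilon=\varepsilon(s,t)>0$, then $G$ is square $(\Delta+s)$-choosable; this is best possible for $t>s$. At girth five and large $\Delta$, we find the optimal additive constant for every proper minor-closed class. We also show that ``planar'' in the original theorem can be replaced by ``of Euler genus at most $(\Delta-5)/2$'', and that this bound is sharp.
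\end{abstract}

\section{Introduction}

The \emph{square} $G^2$ of a graph $G$ has the same vertices as $G$, two of them being adjacent when their distance in $G$ is one or two. We call $G$ \emph{square $k$-choosable} if the list chromatic number $\chil(G^2)$ is at most $k$. A graph with maximum degree $\Delta$ always needs $\Delta+1$ colors for its square, and a planar graph may need many more. Wegner~\cite{Weg} conjectured that $\lfloor 3\Delta/2\rfloor+1$ colors suffice for planar graphs with $\Delta\ge8$. This was proved asymptotically, for list coloring, by Havet, van den Heuvel, McDiarmid, and Reed~\cite{HHMR}, and on every fixed surface by Amini, Esperet, and van den Heuvel~\cite{AEH}. Lu and Wang~\cite{LW} recently obtained the exact bound for ordinary coloring when $\Delta$ is large.

Forbidding short cycles brings the answer close to $\Delta$. For planar graphs with large $\Delta$, Borodin et al.~\cite{BGINT} showed that $\Delta+1$ colors suffice at girth 7, but not at girth 6. Dvo\v r\'ak, Kr\'al', Nejedl\'y, and \v Skrekovski~\cite{DKNS} proved that $\Delta+2$ colors suffice at girth 6, and conjectured the same at girth 5. Their conjecture is now a theorem.

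\begin{theorem}[Bonamy, Cranston, and Postle~\cite{BCP}]\label{th:bcp}
Every planar graph with girth at least five and $\Delta>1730^2$ is square $(\Delta+2)$-choosable.
\end{theorem}

Choi, Cranston, and Pierron~\cite{CCP} extended this, with a larger threshold, to planar graphs without 4-cycles. Other work trades colors for a smaller threshold; for instance, Deniz~\cite{Den} colors with $\Delta+4$ colors when $\Delta\ge22$. Beyond the plane, $\Delta+2$ colors suffice when the maximum average degree is less than 3 and $\Delta\ge17$~\cite{BLP}. However, an example of Charpentier shows that bounding the maximum average degree cannot account for Theorem~\ref{th:bcp}; see~\cite[Section~1]{BCP}, and see~\cite{Cra} for a survey.

We ask how much of each hypothesis of Theorem~\ref{th:bcp} is needed. Let $\mu(G)$ be the least positive integer such that any two vertices of $G$ have at most $\mu(G)$ common neighbors. Thus $\mu(G)=1$ exactly when $G$ has no 4-cycle. Our main result allows $\mu$ to be linear in $\Delta$.

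\begin{theorem}\label{th:main}
For all positive integers $s$ and $t$ there is a constant $C$ such that every graph $G$ with no $K_{s+1,t}$ minor satisfies
\[
\chil(G^2)\le\max\{\Delta(G)+s,\ C\mu(G)\}.
\]
\end{theorem}

Graphs of Euler genus $g$ have no $K_{3,2g+3}$ minor, and $K_h$ is a minor of $K_{h-1,h-1}$. So we get the following.

\begin{corollary}\label{cor}
For every surface there is $\varepsilon>0$ such that each graph on that surface with $\mu\le\varepsilon\Delta$ is square $(\Delta+2)$-choosable. For every $h\ge3$ there is $\varepsilon>0$ such that each $K_h$-minor-free graph with $\mu\le\varepsilon\Delta$ is square $(\Delta+h-2)$-choosable.
\end{corollary}

A term linear in $\mu$ is unavoidable. Take a triangle with each edge of multiplicity $p$, and subdivide every edge. This planar graph has $\Delta=2p$ and $\mu=p$, and its square needs $3p$ colors.

The term $\Delta+s$ is optimal when $t>s$, as Charpentier's graphs show. Start from $K_{s,p}$ with parts $\{u,w_1,\dots,w_{s-1}\}$ and $\{v_1,\dots,v_p\}$, where $p>s$. Let $T_{s,p}$ be obtained by subdividing, once, every edge not incident with $u$. Let $J_{s,p}$ be obtained in the same way, except that the edges at $v_1$ are also left alone. Then $J_{s,p}$ has girth at least five and maximum degree $p$, and $N[u]\cup\{w_1,\dots,w_{s-1}\}$ is a clique of size $p+s$ in its square. It has treewidth at most $s$, so it has neither $K_{s+1,s+1}$ nor $K_{s+2}$ as a minor.

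When $\mu$ is bounded, these graphs determine the answer in every class closed under topological minors, and in particular in every minor-closed class.

\begin{theorem}\label{th:class}
Let $\cG$ be a class closed under topological minors that has unbounded maximum degree and is not the class of all graphs. Let $s$ be the largest integer such that $T_{s,p}\in\cG$ for all $p$. For each $\mu_0$, every $G\in\cG$ with $\mu(G)\le\mu_0$ and sufficiently large $\Delta$ is square $(\Delta+s)$-choosable. For every $\Delta>s$, some graph in $\cG$ with girth at least five and maximum degree $\Delta$ is not square $(\Delta+s-1)$-colorable.
\end{theorem}

Corollary~\ref{cor} extends the bound of Theorem~\ref{th:bcp} to each fixed surface. In fact the surface may grow with $\Delta$, and we find exactly how fast.

\begin{theorem}\label{th:genus}
There is an absolute constant $\Delta_0$ such that every graph with girth at least five, Euler genus $g$, and $\Delta\ge\max\{\Delta_0,2g+5\}$ is square $(\Delta+2)$-choosable. For every $g\ge0$, some graph with girth five, Euler genus at most $g$, and $\Delta=2g+4$ is not square $(\Delta+2)$-colorable.
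\end{theorem}

For the second statement, embed $K_{3,2g+2}$ in a surface of Euler genus $g$, which is possible by Ringel~\cite{Rin}. Let its parts be $\{u,w,w'\}$ and $\{v_1,\dots,v_{2g+2}\}$. Draw new edges $uw$, $uw'$, $ww'$ alongside the three paths of length two through $v_1$. Now subdivide $uw$, $uw'$, and all edges $v_iw$ and $v_iw'$, once each. The result has girth five and $\Delta=d(u)=2g+4$, and $N[u]\cup\{w,w'\}$ is a clique of size $\Delta+3$ in its square. (For $g=0$, a graph with these parameters appears in~\cite{LM}.)

Our gain is in generality. Our constants are far larger than $1730^2$, and we do not know their best values. Also, unlike \cite{BCP} and~\cite{CCP}, we do not treat paintability.

\section{Definitions and notation}

Graphs are finite and simple. A vertex $v$ \emph{sees} $w$ if $vw\in E(G^2)$. The closed neighborhood $N[u]$ is a clique of $G^2$. A subgraph is \emph{adjacent} to a vertex outside it if it contains a neighbor of that vertex. For a list assignment $L$, we write $L(S)=\bigcup_{v\in S}L(v)$. During a coloring procedure, a color is \emph{fresh} if no vertex has received it yet.

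Given a linear order of $V(G)$, let $R(v)$ be the set of vertices $x$ for which some walk from $v$ to $x$ of length at most 8 has $x$ as its least vertex. The \emph{weak coloring number} $\wcol_8(G)$ is the minimum of $\max_v|R(v)|$ over all orders. Besides Hall's theorem, we use two known results.

\begin{theorem}[Kierstead and Yang~\cite{KY}; see also~\cite{GKRSS}]\label{th:wcol}
For each $h$ there is $r$ such that every graph containing no subdivision of $K_h$ has $\wcol_8\le r$.
\end{theorem}

\begin{theorem}[Haxell~\cite{Hax}]\label{th:hax}
If the vertices of a graph with maximum degree at most $d$ are partitioned into nonempty parts of size at least $2d$, then some independent set meets every part.
\end{theorem}

Taking a minor does not increase Euler genus. By Euler's formula, a graph with $n$ vertices and Euler genus at most $g$ has at most $3(n+g)$ edges. It has at most $\frac53(n+g)$ edges if its girth is at least five, and at most $2(n+g-2)$ edges if it is bipartite and $n\ge3$.

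\section{Proof of Main Theorem}\label{sec:main}

Given distinct vertices $u,w_1,\dots,w_s$, a \emph{blade} is a star that avoids these vertices, whose center is adjacent to $u$, and in which each $w_j$ is adjacent to some leaf. An \emph{$(s,t)$-fan} consists of such vertices together with $t$ disjoint blades. We prove a statement that covers Theorems~\ref{th:main} and~\ref{th:class} at once.

\begin{theorem}\label{th:general}
For all positive integers $r,s,t$ there is an integer $C$ with the following property. If $\wcol_8(G)\le r$, if $G$ has no $(s,t)$-fan, and if $k=\max\{\Delta(G),C\mu(G)\}$, then $G$ is square $(k+s)$-choosable.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:class}]
In both cases $\wcol_8$ is bounded, by Theorem~\ref{th:wcol}. Contracting the blades of an $(s,t)$-fan gives a $K_{s+1,t}$ minor. So Theorem~\ref{th:general} implies Theorem~\ref{th:main}, with constant $C+s$.

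In Theorem~\ref{th:class}, the integer $s$ exists, since $\cG$ contains all stars and $T_{s,p}$ contains a subdivision of any given graph when $s$ and $p$ are large. Choose $p$ with $T_{s+1,p}\notin\cG$. In a fan of $G$, at most $\binom s2\mu_0$ blades contain a vertex adjacent to two of the $w_j$. Any $p$ of the other blades yield a copy of $T_{s+1,p}$. So $G$ has no $(s,p+\binom s2\mu_0)$-fan, and Theorem~\ref{th:general} applies. The lower bound holds because $J_{s,\Delta}$ is a topological minor of $T_{s,\Delta}$.
\end{proof}

We now prove Theorem~\ref{th:general}. Rather than look for a reducible configuration, we partition almost every neighborhood into a clique of $G^2$, and color these cliques one at a time by Hall's theorem. Sparsity limits the number of earlier cliques that affect a given one. The main danger is that the lists on a clique nearly agree, and that the few colors on which they differ have all been blocked. We prevent this by reserving some of those colors in advance.

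Fix $G$, an order of $V(G)$ with $|R(v)|\le r$ for all $v$, and lists $L(v)$ of size $k+s$. Write $\mu=\mu(G)$, and let
\[
\gamma=\frac1{16s},\quad \rho=\frac1{24r},\quad \delta=\frac{\gamma\rho}{8r^2},\quad \eta=\frac{\gamma\delta}{8r},\quad q=\frac{4r}\eta,\quad D=3r\eta k .
\]
We take $C$ large in terms of $r,s,t$. Thus $\eta k$ exceeds each constant multiple of $\mu$ that arises below.

\begin{lemma}\label{lem:fan}
If $Z\cap N[u]=\emptyset$, then at most $1+|Z|^s(s+1)t(\mu+1)$ vertices of $N[u]$ see $s$ or more vertices of $Z$.
\end{lemma}

\begin{proof}
Fix distinct $w_1,\dots,w_s\in Z$, and take a maximal family of disjoint blades, each with at most $s+1$ vertices. There are fewer than $t$ of them. Let $X$ consist of their vertices and $w_1,\dots,w_s$. Then $|X|\le(s+1)t$ and $u\notin X$, so at most $(s+1)t(\mu+1)$ neighbors of $u$ lie in $N[X]$. Suppose that another neighbor $v$ of $u$ sees every $w_j$. Then $v$ and $w_j$ have a common neighbor, which is neither $u$ nor in $X$. These common neighbors form with $v$ a new blade, a contradiction. Now sum over all choices of $w_1,\dots,w_s$, and add one for $u$.
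\end{proof}

Let $h(v)$ be the least vertex of $N[v]$, and let $Q_u=\{v:h(v)=u\}$. The sets $Q_u$ partition $V(G)$, and $Q_u\subseteq N[u]$. A vertex $w$ is \emph{heavy for $u$} if $w\notin N[u]$ and $w$ sees more than $\eta k$ vertices of $Q_u$.

\begin{lemma}\label{lem:heavy}
At most $q$ vertices are heavy for $u$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of these vertices, and suppose that $w\in Z$ sees $v\in Q_u$. Either $v\in R(w)$, or $w\in R(v)$, or $v$ and $w$ have a common neighbor $y$ that precedes both. The first two cases account for at most $r(|Z|+k+1)$ pairs $(v,w)$. In the third case $y\in R(w)$ and $y\ne u$. Also $u\le y<v$, so $v$ is a common neighbor of $u$ and $y$. This accounts for at most $r\mu$ pairs for each $w$. Hence $|Z|(\eta k-r\mu-r)\le r(k+1)$, and so $|Z|\le 4r/\eta$.
\end{proof}

Heavy vertices must be colored early. Place each vertex $v$ in the \emph{block} $B_u$, where $u$ is the least vertex such that $u=h(v)$ or $v$ is heavy for $u$. Let
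\[
P_u=B_u\cap Q_u,\qquad E_u=B_u\setminus Q_u,\qquad F_u=E_u\cup\bigcup_{x<u}B_x .
\]
By Lemma~\ref{lem:heavy}, $|E_u|\le q$. We will treat the blocks in increasing order of $u$, coloring first $E_u$ and then $P_u$. So $F_u$ is the set of vertices colored before $P_u$. Note that $N[u]\setminus P_u\subseteq F_u$. Let $O_u$ be the set of vertices in $F_u\setminus N[u]$ that see some vertex of $P_u$.

\begin{lemma}\label{lem:blocks}
Let $v\in B_u$.
\begin{enumerate}
\item[(a)] If $v$ sees a vertex of $B_x$ and $x\le u$, then $x\in R(u)$.
\item[(b)] If $x<u$, then $v$ sees at most $\eta k$ vertices of $P_x$.
\item[(c)] The vertex $v$ sees at most $2r\eta k$ vertices of $F_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $u\le h(v)$, no vertex of $N[v]$ precedes $u$. Further, $v$ lies in $Q_u$ or sees a vertex of $Q_u$. So $v$ is joined to $u$ by a walk of length at most 3 on which no vertex precedes $u$. If $v$ sees $w\in B_x$, then we join this walk to the corresponding walk from $w$ to $x$, using at most two edges. This proves (a). If $x<u$, then $v\notin N[x]$ and $v$ is not heavy for $x$, which proves (b). By (a) and (b), $v$ sees at most $r(\eta k+q)\le 2r\eta k$ vertices of $F_u$.
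\end{proof}

Let $n_u(\alpha)$ be the number of vertices $v\in P_u$ with $\alpha\in L(v)$. A color $\alpha$ is \emph{common} at $u$ if $n_u(\alpha)>\delta k$, and \emph{rare} at $u$ otherwise. When $|P_u|\ge k/2$, choose an integer $m_u$ such that at least half of the lists on $P_u$ contain at least $m_u$ rare colors, and at least half contain at most $m_u$. We call $u$ \emph{needy} if $|P_u|\ge k/2$ and $1\le m_u\le 2D$.

Let $u$ be needy. A vertex $w\in O_u$ \emph{defers to $u$} unless either
\[
\text{(i) } w<u,\qquad\text{or}\qquad\text{(ii) $w$ is heavy for $u$ and $m_u\ge q$.}
\]
Each $w\in O_u$ is joined to $u$ by a walk of length at most 3 on which no internal vertex precedes $u$. So $w\in R(u)$ if $w<u$, and $u\in R(w)$ otherwise. With Lemma~\ref{lem:heavy}, this gives the following.

\begin{observation}\label{obs:defer}
Every vertex defers to at most $r$ vertices. If $u$ is needy, then all but at most $r+m_u$ vertices of $O_u$ defer to $u$.
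\end{observation}

The next lemma makes the reservations. Independent transversals are a familiar tool for strong coloring~\cite{Hax2}, and the device of sorting by weight and cutting into buckets comes from Shmoys and Tardos~\cite{ST}.

\begin{lemma}\label{lem:reserve}
There are lists $L^*(v)\subseteq L(v)$ with the following properties.
\begin{enumerate}
\item[(a)] Every vertex $v$ has $|L(v)\setminus L^*(v)|\le r\eta k$.
\item[(b)] If $\alpha$ is common at $u$, then $\alpha\in L(v)\setminus L^*(v)$ for at most $2\gamma n_u(\alpha)$ vertices $v\in P_u$.
\item[(c)] For each needy $u$ there are $2m_u+r$ \emph{reserved} pairs $(v,\alpha)$, with distinct vertices $v\in P_u$ and distinct colors $\alpha$ rare at $u$. Each has $\alpha\in L^*(v)$, and $\alpha\notin L^*(w)$ for all $w$ that see $v$ and defer to $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be needy. For each $v\in P_u$ with at least $m_u$ rare colors in $L(v)$, choose exactly $m_u$ such colors $\alpha$, and call the pairs $(v,\alpha)$ \emph{candidates for $u$}. There are at least $m_uk/4$ candidates for $u$, and at most $\delta k\le\rho k$ of each color. Also $(2m_u+r)\cdot2\rho k\le m_uk/4$. So, by greedily grouping colors, we can form $2m_u+r$ \emph{slots}: sets of between $\rho k$ and $2\rho k$ candidates for $u$, with no color occurring in two of them. Discard all candidates that lie in no slot.

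A candidate $(v,\alpha)$ for $u$ \emph{blocks} the pair $(w,\alpha)$ if $w$ sees $v$ and defers to $u$. By Observation~\ref{obs:defer}, each pair is blocked by at most $r\delta k$ candidates. By Lemma~\ref{lem:blocks}(a,b), a given candidate blocks pairs $(w,\alpha)$ with $w\in P_x$ for at most $r$ values of $x$, and blocks at most $\eta k$ such pairs for each $x$.

Fix a vertex $x$ and a color $\alpha$. The \emph{weight} of a candidate is the number of pairs $(w,\alpha)$ that it blocks with $w\in P_x$ and $\alpha\in L(w)$. Each weight is at most $\eta k$, and their sum is at most $r\delta k\,n_x(\alpha)$. Sort the candidates of positive weight by nonincreasing weight, and cut this sequence into consecutive \emph{buckets} of size $b=\lceil\rho k/(8r)\rceil$; the last bucket may be smaller. Outside the first bucket, each weight is at most the average weight in the preceding bucket. So any set with at most one candidate from each bucket has total weight at most
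\begin{equation}\label{eq:bucket}
\eta k+r\delta k\,n_x(\alpha)/b\ \le\ \eta k+\gamma n_x(\alpha).
\end{equation}
Form these buckets for all $x$ and $\alpha$. Each candidate lies in at most $r$ buckets.

Join two candidates if they have the same vertex, if one blocks the other, or if they share a bucket. The resulting graph has maximum degree at most
\[
2D+r\eta k+r\delta k+r(b-1)\le 8r\delta k+\rho k/8\le\rho k/2 .
\]
By Theorem~\ref{th:hax}, it has an independent set with one candidate from each slot. These candidates are the reserved pairs. Form $L^*$ by deleting $\alpha$ from $L(w)$ whenever a reserved pair blocks $(w,\alpha)$.

Now (c) holds by construction, and (b) follows from~\eqref{eq:bucket} because $\eta\le\gamma\delta$. For (a), suppose that $w$ defers to $u$. If $w$ is not heavy for $u$, then it sees at most $\eta k$ vertices of $P_u$. If it is heavy, then $m_u<q$, so $u$ has at most $2q+r\le\eta k$ reserved pairs. Either way, the pairs reserved for $u$ remove at most $\eta k$ colors from $L(w)$. There are at most $r$ choices of $u$.
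\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
We color $G^2$ from $L^*$, block by block, giving distinct colors to the vertices within each $E_u$. Each $E_u$ can be colored greedily, by Lemmas~\ref{lem:blocks}(c) and~\ref{lem:reserve}(a), since $D+q<k$.

Suppose that $F_u$ is colored. For $v\in P_u$, form $L'(v)$ from $L^*(v)$ by deleting the colors of the vertices in $F_u$ that $v$ sees. The same two lemmas give $|L(v)\setminus L'(v)|\le D$. If we cannot give the vertices of $P_u$ distinct colors from $L'$, then by Hall's theorem some $S\subseteq P_u$ has $|L'(S)|<|S|$. Let $n=|P_u|$ and $a=n-|S|$. Since $k+s-D<|S|\le n\le k+1$, we have $n\ge k/2$ and $a\le D$. Write $m=m_u$.

Let $\Phi$ be the set of colors used on $N[u]\setminus P_u$, and let $U=L'(S)\cup\Phi$. Then
\[
|U|\le(|S|-1)+(k+1-n)=k-a .
\]
We contradict this by finding in $U$ at least $m-a$ rare colors and at least $k+1-m$ common colors.

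\smallskip
\emph{Rare colors.} There is nothing to prove if $m=0$. Suppose that $u$ is needy, and let $(v,\alpha)$ be reserved for $u$. Then $\alpha\in U$, unless $v\notin S$ or $\alpha$ is the color of a vertex of $O_u$ that does not defer to $u$. By Observation~\ref{obs:defer}, $U$ contains at least $(2m+r)-a-(r+m)=m-a$ rare colors.

Suppose instead that $m>2D$. At least $n/2-D\ge k/8$ vertices $v\in S$ have at least $m-D\ge m/2$ rare colors in $L'(v)$. Each rare color is in at most $\delta k$ of these lists. So $U$ contains at least $m/(16\delta)\ge m$ rare colors.

\smallskip
\emph{Common colors.} Let $K$ be the set of common colors not in $U$, and let $Z$ be the set of vertices in $O_u$ whose colors lie in $K$. Each color appears at most twice in each block. So, by Lemma~\ref{lem:blocks}(a), it appears at most $2r$ times in $O_u$.

Fix $\alpha\in K$, and consider the $n_u(\alpha)$ vertices $v\in P_u$ with $\alpha\in L(v)$. At most $D\le\gamma n_u(\alpha)$ of them lie outside $S$, and at most $2\gamma n_u(\alpha)$ have $\alpha\notin L^*(v)$. Each of the others sees a vertex of $Z$ colored $\alpha$. Hence some vertex of $Z$ colored $\alpha$ sees at least $(1-3\gamma)\delta k/(2r)>\eta k$ vertices of $P_u$, and so is heavy for $u$. It follows that $|K|\le q$ and $|Z|\le2rq$.

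Let $Y$ be the set of vertices in $P_u$ that see at least $s$ vertices of $Z$. By Lemma~\ref{lem:fan}, $|Y|\le\eta k\le\gamma\delta k$. So for each $\alpha\in K$, at least $(1-4\gamma)n_u(\alpha)\ge n_u(\alpha)/2$ vertices of $P_u\setminus Y$ see a vertex of $Z$ colored $\alpha$. Each vertex of $P_u\setminus Y$ is counted here for fewer than $s$ colors, so
\[
\sum_{\alpha\in K}n_u(\alpha)\le2sn .
\]
By Lemma~\ref{lem:reserve}(b), at most $4\gamma sn=n/4$ vertices of $P_u$ lost a color of $K$ when $L^*$ was formed. Also $a+|Y|<k/8\le n/4$. Therefore some $v\in S\setminus Y$ lost no color of $K$ and has at most $m$ rare colors in $L(v)$. Each color in $L(v)\cap K$ appears on a vertex of $Z$ that $v$ sees, so $|L(v)\cap K|\le s-1$. Thus $U$ contains at least $(k+s-m)-(s-1)=k+1-m$ common colors, as required.
\end{proof}

\section{Extending to Surfaces of Large Genus}

In this section we prove the first statement of Theorem~\ref{th:genus}. Weak coloring numbers are no longer bounded, so we need a different argument. We first show that a minimal obstruction has only $O(\Delta)$ edges, and then color such graphs directly.

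Let $G$ have girth at least five, Euler genus at most $g$, and maximum degree at most $k$, where $k\ge2g+5$ and $k$ is large. Let $L$ assign lists of size $k+2$, and suppose that $G^2$ has no $L$-coloring. All constants hidden by $O(\cdot)$ are absolute.

For $X\subseteq V(G)$, let $X^*$ consist of $X$ and all vertices with at least two neighbors in $X$. Since $G$ has no 4-cycle, $|X^*|\le|X|^2$.

\begin{lemma}\label{lem:count}
Let $X\subseteq V(G)$.
\begin{enumerate}
\item[(a)] We have $|X^*|+g\le4(|X|+g)$.
\item[(b)] If $C_1,\dots,C_p$ are disjoint connected subgraphs of $G-X$, and $C_i$ is adjacent to $d_i$ vertices of $X$, then $\sum_i(d_i-2)\le2(|X|+g)$.
\item[(c)] At most $26(|X|+g)$ vertices have a neighbor $u\in X$ and see two vertices of $X\setminus N[u]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), replace each vertex of $X^*\setminus X$ by an edge between two of its neighbors in $X$. This gives a simple graph on $X$, which has at most $3(|X|+g)$ edges. For (b), contract each $C_i$ and apply Euler's formula for bipartite graphs.

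For (c), note that $|X^{**}|\le16(|X|+g)$ by (a). Let $A$ be the set of vertices outside $X^{**}$ with the stated property. Each $v\in A$ has only one neighbor in $X^*$, namely $u$. So $v$ sees the two vertices of $X\setminus N[u]$ through distinct neighbors $y_v,y'_v\notin X^*$, each with a unique neighbor in $X$. The digraph on $A$ with arcs from $v$ to $\{y_v,y'_v\}\cap A$ has outdegree at most 2, so it has an independent set $I$ with $|I|\ge|A|/5$. For each $v\in I$, contract $y_v$ and $y'_v$ into their neighbors in $X$. Now every vertex of $I$ has three neighbors in $X$, so $|I|\le2(|X|+g)$ as in (b).
\end{proof}

Two neighbors of $v$, in the graph being colored, \emph{save a color for $v$} if together they use at most one color from the list of $v$. The following fact is standard: use a shared color if there is one, and otherwise a color outside $A$.

\begin{observation}\label{obs:save}
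If $A_1,A_2$ are nonempty sets and $|A_1|+|A_2|>|A|$, then some $\alpha_1\in A_1$ and $\alpha_2\in A_2$ satisfy $|\{\alpha_1,\alpha_2\}\cap A|\le1$.
\end{observation}

The next lemma is a variant of the two-clique lemmas in \cite{BCP} and~\cite{CCP}.

\begin{lemma}\label{lem:two}
For each positive integer $D$ there is $M$ with the following property. Let a graph be partitioned into cliques $Q_1$ and $Q_2$, each vertex having at most $D$ neighbors in the other clique. Suppose that every list on $Q_i$ has size at least $|Q_i|-D$, and that at least $M$ lists on $Q_i$ have size at least $|Q_i|$. Then the graph can be colored from these lists.
\end{lemma}

\begin{proof}
Call $v\in Q_i$ \emph{full} if its list has size at least $|Q_i|$; we may assume that its size is then exactly $|Q_i|$. Greedily choose $2D$ full vertices in each clique, called \emph{tails}, so that their sets of neighbors in the other clique are pairwise disjoint and contain no tail. For each tail $v\in Q_i$ and each neighbor $x\notin Q_i$ of $v$, choose a full \emph{mate} $y\in Q_i$ not adjacent to $x$. Since $M$ is large, we can keep all of the tails, the vertices $x$, and the mates distinct.

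There are at most $4D^2$ pairs $(x,y)$. Color them in turn with fresh colors, so that each saves a color for its tail. This is possible by Observation~\ref{obs:save}, since $(M-D-8D^2)+(|Q_i|-8D^2)>|Q_i|$. Next color the remaining vertices other than tails; each such vertex of $Q_i$ has fewer than $|Q_i|-D$ colored neighbors. Finally color the tails, each of which loses at most $|Q_i|-1$ colors.
\end{proof}

Choose a minimal set $W$ such that $G^2[W]$ has no $L$-coloring. Every vertex of $W$ sees at least $k+2$ others, so $|W|>k>2g$. Delete from $G$ all edges with no end in $W$, and then all vertices outside $W$ of degree at most 1. This does not change $G^2[W]$, and now $V(G)=W^*$. By Lemma~\ref{lem:count}(a), $|E(G)|\le\frac53\cdot4(|W|+g)\le10|W|$.

\begin{lemma}\label{lem:small}
The graph $G$ has $O(k)$ edges.
\end{lemma}

\begin{proof}
Let $B$ be the set of vertices of degree more than $10^6$, let $X=B^*$, and let $D=10^{12}$. Then $|X|+g\le80|W|/10^6+2k$. Each $v\in W\setminus X$ sees more than $k$ vertices, so it has a neighbor in $B$. This neighbor is unique; call it $h(v)$. The vertex $v$ sees at most $D$ vertices outside $N[h(v)]$, so $h(v)$ has degree at least $k/2$. Let $H$ be the set of all vertices $h(v)$, and for $u\in H$ let $Q_u=\{v\in W\setminus X:h(v)=u\}$. Let $\nu=|H|+g$, and note that $\nu=O(|W|/k+k)$.

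A \emph{link} is a path of length at most 2 between $Q_u$ and $Q_{u'}$, where $u\ne u'$. Links avoid $B$, so each vertex lies in $O(1)$ links. Only $O(\nu)$ pairs $\{u,u'\}$ have a link. To see this, choose one link for each such pair, keep a constant fraction of them that are pairwise disjoint, and contract to get a simple graph on $H$. Similarly, let $Y$ be the set of vertices that are linked to two different sets $Q_{u'}$. For each vertex of $Y$, the union of two such links is adjacent to three vertices of $H$. A constant fraction of these unions are pairwise disjoint, so $|Y|=O(\nu)$ by Lemma~\ref{lem:count}(b).

Let $X_1$ consist of $X\cup Y$ and all $v\in W\setminus X$ that see two vertices of $X\setminus N[h(v)]$. Let $A(u,u')$ be the set of vertices in $Q_u\setminus X_1$ that are linked to $Q_{u'}$. We claim that $A(u,u')$ or $A(u',u)$ has size less than the constant $M$ of Lemma~\ref{lem:two}. If not, color $W\setminus(Q_u\cup Q_{u'})$ by minimality. At most $k+1-|Q_u|$ vertices of $N[u]$ are colored. Outside $N[u]$, each vertex of $Q_u$ sees at most $D$ colored vertices, and each vertex of $A(u,u')$ sees at most one. The same holds with $u$ and $u'$ exchanged. So Lemma~\ref{lem:two} extends the coloring to $W$, a contradiction.

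Form $X_2$ from $X_1$ by adding the smaller of $A(u,u')$ and $A(u',u)$ for each pair $\{u,u'\}$ that has a link. By Lemma~\ref{lem:count}(c), $|X_2|+g\le27(|X|+g)+O(\nu)$. Every link now has an end in $X_2$. Each $v\in W\setminus X_2$ sees at least two vertices of $W\setminus N[h(v)]$, and these must lie in $X_2$. Applying Lemma~\ref{lem:count}(c) again gives
\[
|W|\le27(|X_2|+g)\le27^2(|X|+g)+O(\nu)\le|W|/2+O(|W|/k+k).
\]
Since $k$ is large, $|W|=O(k)$.
\end{proof}

It remains to color $G^2$ when $|E(G)|=O(k)$. Let $\varepsilon=1/1000$, and now let $H$ be the set of vertices of degree at least $0.9k$. So $|H|=O(1)$. For $u\in H$ and $v\in N(u)$, an \emph{outer neighbor} of $v$ is a vertex outside $N[u]$ that $v$ sees. Since the girth is at least five, the sets $N[v]\setminus\{u\}$ with $v\in N(u)$ are disjoint. So the numbers of outer neighbors of the vertices in $N(u)$ sum to at most $2|E(G)|=O(k)$. Choose an integer $D=O(1)$ such that, for each $u\in H$, at most $\varepsilon k/2$ vertices of $N(u)$ have more than $D$ outer neighbors.

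Next choose a constant $\eta>0$ that is small in terms of $D$ and the bound on $|H|$. Let $Z$ consist of $H$ and every vertex that, for some $u\in H$, is an outer neighbor of at least $\eta k$ vertices of $N(u)$. Then $|Z|=O(1)$, and hence $|Z^{**}|=O(1)$. A vertex $v\in N(u)$ is \emph{ordinary} if $v\notin Z^{**}$ and $v$ has at most $D$ outer neighbors. All but at most $\varepsilon k$ neighbors of $u$ are ordinary.

For an ordinary $v\in N(u)$, let $z(v)$ be the number of its outer neighbors in $Z$. As $u$ is its only neighbor in $Z^*$, the vertex $v$ sees these through $z(v)$ distinct neighbors outside $Z^*$. They form with $v$ a star $S_v$ in $G-Z$. Each vertex of $S_v$ has exactly one neighbor in $Z$, and $S_v$ is adjacent to $z(v)+1$ vertices of $Z$. For fixed $u$ these stars are disjoint. By Lemma~\ref{lem:count}(b),
\begin{equation}\label{eq:z}
\sum_{v}\max\{z(v)-1,0\}\le k+O(1),
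\end{equation}
where the sum is over the ordinary neighbors of $u$. In particular, at least $k/3$ of them have $z(v)\le2$. When $z(v)=2$, we call $S_v$ a \emph{claw} of $u$, and $v$ its \emph{center}.

A vertex $u\in H$ is \emph{hard} if $d(u)=k$ and fewer than $\varepsilon k$ of its ordinary neighbors have $z(v)\le1$. In that case at least $(1-2\varepsilon)k$ ordinary neighbors have $z(v)\ge2$, so by~\eqref{eq:z} the vertex $u$ has at least $(1-5\varepsilon)k$ claws. A hard vertex $u$ is \emph{rigid} if at least $(1-7\varepsilon)k$ of its claws are adjacent to the same three vertices $u,w,w'$ of $Z$. If $u$ is hard but not rigid, then each of its claw centers has an outer neighbor in $Z$ that fails to see at least $\varepsilon k$ of its claw centers.

\begin{lemma}\label{lem:rigid}
Suppose that $u$ is rigid, with $w$ and $w'$ as above. Then $N[u]\cup\{w,w'\}$ is not a clique of $G^2$, and no vertex other than $u$ is hard.
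\end{lemma}

\begin{proof}
Suppose that this set is a clique. At least $k-2$ neighbors $v$ of $u$ are adjacent to neither $w$ nor $w'$. For these $v$, the disjoint stars $N[v]\setminus\{u\}$ are each adjacent to $u$, $w$, and $w'$. So $G$ has a $K_{3,k-2}$ minor. Euler's formula gives $3(k-2)\le2(k-1+g)$, that is, $k\le2g+4$, a contradiction.

Now suppose that $u'\ne u$ is hard. Let $\cC$ be the family of claws of $u$ adjacent to $u,w,w'$. We apply Lemma~\ref{lem:count}(b), with $X=Z$, to $\cC$ and to families obtained by enlarging it. Each member of $\cC$ contributes 1 to the sum, and the sum is at most $k+O(1)$. So enlarging can increase the sum by at most $7\varepsilon k+O(1)$.

First assume that $u'\notin\{w,w'\}$. By the above, at most $7\varepsilon k+O(1)$ claws of $u'$ are disjoint from all members of $\cC$. Every other claw of $u'$ has a center that lies in no member of $\cC$, but is adjacent to one. Add each such center to one adjacent member. As $G$ has no 4-cycle, each member receives at most three centers. So at least $(1-12\varepsilon)k/3-O(1)$ members gain $u'$ as a fourth neighbor in $Z$, which is too many.

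By symmetry, we may now assume that $u'=w$. At least $(1-12\varepsilon)k$ neighbors $y$ of $w$ both lie in a member of $\cC$ and are centers of claws of $w$. The claw centered at such a $y$ has a leaf $a_y$ whose neighbor in $Z$ is neither $u$ nor $w$, and these leaves are distinct. If $a_y\notin N(w')$, then $a_y$ lies in no member of $\cC$, and adding it to the member containing $y$ gives that member a fourth neighbor in $Z$. This happens at most $7\varepsilon k+O(1)$ times. Hence at least $(1-19\varepsilon)k-O(1)$ of the edges $ya_y$ have $a_y\in N(w')$.

The subgraph induced by $N[u]\cup N[w]\cup N[w']$ contains these edges, and five further edges for each member of $\cC$. So it has at least $(6-54\varepsilon)k-O(1)$ edges. But it has girth at least five and at most $3k+3$ vertices, so it has at most $\frac53(3k+3+g)\le\frac{35}6k+5$ edges. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:genus}]
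If some $u$ is rigid, then by Lemma~\ref{lem:rigid} and symmetry we may fix $y^*\in N[u]\cup\{w'\}$ that does not see $w$. For each $u\in H$ we select the following ordinary neighbors of $u$.
\begin{itemize}
\item We select $D$ \emph{tails} $v$ with $z(v)\le2$, one of which is called $t_u$. If $d(u)=k$ and $u$ is not hard, we require $z(t_u)\le1$. If $u$ is hard, we require that $t_u$ be a claw center, and if $u$ is rigid, that $t_u$ also see $w$ and $w'$.
\item For each tail $v$ and each outer neighbor $x\notin Z$ of $v$, we select a \emph{mate} that does not see $x$.
\item If $u$ is hard but not rigid, we choose an outer neighbor $w_u\in Z$ of $t_u$ that fails to see at least $\varepsilon k$ claw centers of $u$. We select one of these centers, $y_u$.
\end{itemize}
The \emph{trace} of an ordinary vertex consists of the vertex itself and its outer neighbors outside $Z$. We require the traces of all selected vertices to be disjoint, and to avoid $y^*$. This can be arranged greedily. Indeed, we make at most $|H|(D^2+D+1)$ selections, each from at least $\varepsilon k$ options. Each trace has at most $D+1$ vertices, and any given vertex lies in the traces of at most $\eta k+1$ neighbors of $u$. So it suffices that $\eta$ be small. Note that vertices selected for different $u$ do not see each other.

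We first save one color for $t_u$ whenever $u$ is hard. If some $u$ is rigid, then it is the only hard vertex, and we color $w$ and $y^*$ using Observation~\ref{obs:save}. Otherwise we proceed in three steps. For each hard $u$ with $L(y_u)\ne L(t_u)$, give $y_u$ a color outside $L(t_u)$. Next give distinct fresh colors to the distinct vertices among the $w_u$. Finally, give each remaining $y_u$ the color of $w_u$ if that color is in $L(y_u)=L(t_u)$, and a fresh color otherwise. The coloring is proper, since the vertices $y_u$ do not see each other. In every case $w_u$ and $y_u$ save a color for $t_u$.

Next, for each tail $v$ and each outer neighbor $x\notin Z$ of $v$, use Observation~\ref{obs:save} to color $x$ and its mate with fresh colors, saving a color for $v$. So far we have colored $O(1)$ vertices, none of them a tail. We color the others greedily, in five stages.
\begin{enumerate}
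\item Color $H$, the $O(1)$ neighbors of vertices in $H$ that have at least $k/4$ outer neighbors, and the vertices outside $N[H]$ that see at least $k$ vertices. This is possible because there are only $O(k^{2/3})$ vertices of the last kind. To check this, let $B$ be the set of vertices of degree at least $k^{2/3}$, so that $|B^*|\le|B|^2=O(k^{2/3})$. Each vertex $v\notin B^*$ of the last kind has $\sum_{y\in N(v)\setminus B}d(y)\ge0.1k$, while $\sum_{y\notin B}d(y)^2=O(k^{5/3})$.
\item Color the remaining vertices of each $N(u)$, $u\in H$, that are not ordinary. Each sees fewer than $k+k/4$ vertices, among them at least $k/2$ uncolored ordinary vertices.
\item Color the remaining ordinary vertices other than tails. Each sees at most $k+D$ vertices, among them $D$ uncolored tails.
\item Color the tails, with $t_u$ last among those in $N(u)$. Because of the mates, a tail $v\in N(u)$ loses at most $d(u)+z(v)\le k+2$ colors. This bound drops by one if $v\ne t_u$, since $t_u$ is still uncolored. If $v=t_u$ and $u$ is not hard, then $d(u)+z(v)\le k+1$. If $v=t_u$ and $u$ is hard, then we saved one more color. So every tail has a color available.
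\item Color all remaining vertices. Each sees fewer than $k$ vertices.
\end{enumerate}
This gives an $L$-coloring of $G^2$, contrary to the choice of $W$.
\end{proof}

The constant $\Delta_0$ cannot simply be dropped from Theorem~\ref{th:genus}. The disjoint union of the Petersen graph and $K_{1,7}$ has Euler genus 1 and $\Delta=7$, and its square needs 10 colors. The least valid $\Delta_0$ remains open, as does the best constant $C$ in Theorem~\ref{th:main}, even for planar graphs.

\end{document}
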